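\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]

\def\R{{\mathbb R}}
\def\Sph{{\mathbb S}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Alexandrov's theorem,\\ a balancing inequality,\\
and Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Alexandrov's theorem that every convex polyhedral
metric on the sphere is the boundary metric of a unique convex polytope.
Brouwer's theorem, applied to a cube, produces complexes of pyramids over the
given surface with arbitrarily small curvatures. The polytope is a limit of
such complexes. The pyramids are kept from collapsing by one inequality for
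spherical cone metrics. The existence proof uses no rigidity theorem, no space
of metrics, and no derivatives of the curvatures. Uniqueness is proved
separately by a maximum principle.
\end{abstract}

\section{Introduction}
The subject of this paper is a theorem published by A.~D.~Alexandrov
\cite{Al42} in 1942.

\begin{thm} \label{thm:Alex}
Every sphere $M$ with a convex polyhedral metric is isometric to the boundary
of a convex polytope in $\R^3$. Any two such polytopes are congruent.
\end{thm}

The terms have their usual meaning.

\begin{dfn}
A length metric on a closed surface $M$ is convex polyhedral if it is locally
Euclidean outside a finite set $\Sigma$, and every $i \in \Sigma$ has a
neighborhood isometric to the tip of a cone of total angle $\theta_i < 2\pi$.
The points of $\Sigma$ are called vertices.
\end{dfn}

Convex polygons count as polytopes, the boundary being the doubled polygon.
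Congruences may reverse orientation.

Alexandrov's proof \cite{Al42}, \cite[Chapters 3 and 4]{Al05} remains the
standard one. It is sketched in \cite{LP}; see also the recent lectures
\cite{KLP}. One considers the map from the space of polytopes with $n$ vertices
to the space of metrics with $n$ vertices. An extension of Cauchy's rigidity
theorem shows that the map is injective. Both spaces are given charts of
dimension $3n-6$, with special care for polygons, and invariance of domain
shows that the map is open. One then proves that it is closed, and finally
deforms the given metric to a realizable one.

Two other proofs keep $M$ fixed and fill it with pyramids that have a common
apex. The total angle around the edge from the apex to the vertex $i$ is
$2\pi - \kappa_i$, and the task is to make all the curvatures $\kappa_i$
vanish. Volkov \cite{Vol} does this by solving an extremal problem. Bobenko and
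Izmestiev \cite{BI} start with very tall pyramids and shrink all curvatures
proportionally. To continue this deformation they prove that a Hessian is
non-degenerate, using dual polyhedra and mixed volumes. They also show, in three
separate arguments, that the apex cannot run into a face, an edge, or a vertex.

We use the same complexes of pyramids, called generalized convex polytopes in
\cite{BI}, but find the ones we need by a fixed point argument. Here is the
plan.

In Section \ref{sec:GCP} we associate a generalized convex polytope $P(y,h)$
with every $y \in \R^\Sigma$ and every $h>0$. Here $h$ is the distance from the
apex to the boundary. No restrictions on $y$ are needed. We note two
situations in which a curvature $\kappa_i$ must be positive.

In Section \ref{sec:Fixed} we solve the equations
\begin{equation} \label{eqn:Target}
\kappa_i = s\, r_i \quad \mbox{for all } i \in \Sigma,
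\end{equation}
where $r_i$ is the distance from the apex to $i$ and $s>0$ is small. We let $y$
range over a cube, and make $h$ a function of $y$ which is small on the upper
facets and large away from them. By Brouwer's theorem, it suffices to exclude
certain inequalities on the facets. On the lower facets this is done by the
positivity just mentioned. On the upper facets it is done by the
\emph{balancing inequality}
\begin{equation} \label{eqn:Balance}
\sum_v \kappa_v \cos \dist(\xi, v) \ge 0.
\end{equation}
It holds for every point $\xi$ of a sphere with a spherical metric whose cone
points $v$ have positive curvatures $\kappa_v$. We prove it in Section
\ref{sec:Lemmas} by induction on the number of cone points. It treats faces,
edges, and vertices at once.

Section \ref{sec:Proof} proves Theorem \ref{thm:Alex}. Existence follows by
letting $s \to 0$, and uniqueness is independent of it.

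Thus existence needs none of the four steps of Alexandrov's method listed
above, and neither the Hessian nor the case analysis of \cite{BI}. Apart from
elementary geometry, we quote only Brouwer's theorem, Toponogov's comparison
theorem, and the existence of a geodesic triangulation. On the other hand, we do
not obtain the differential equation of \cite{BI}, on which the algorithm of
\cite{KPD} is based.

Several ingredients are borrowed, and are proved here in the form we need. The
pyramids go back to Volkov. Their description by $Q$-concave functions, the
flip argument, the use of tall pyramids, and the passage to the limit in the
dihedral angles come from \cite{BI}. Merging two cone points is Alexandrov's
construction, and is applied to spherical metrics in \cite{BI}. The count of
critical points in Subsection \ref{subsec:Exist} is Banchoff's \cite{Ban}. The
uniqueness proof adapts the comparison of distance functions due to Alexandrov
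and Sen'kin; see \cite{Sen} and the Sen'kin--Zalgaller proof of Cauchy's theorem
in \cite{Pak}. What we believe to be new is the fixed point argument, together
with the inequality (\ref{eqn:Balance}) and its use. A first order version of
(\ref{eqn:Balance}), for curvatures tending to zero, serves in \cite{BI} to
locate the limit of the apex.

\section{Generalized convex polytopes and $Q$-concave envelopes}
\label{sec:GCP}
We describe a complex of pyramids by the squared distance from its apex, viewed
as a function on $M$. Taking envelopes of such functions gives the family
$P(y,h)$. Throughout, $D$ is the diameter of $M$ and $n = |\Sigma|$.

\subsection{Geodesics and triangulations}
A \emph{geodesic} in $M$ is a locally straight path of unit speed that meets
$\Sigma$ at most at its ends. A \emph{triangulation} is a decomposition of $M$
into Euclidean triangles with vertex set $\Sigma$. We allow loops, multiple
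edges, and triangles with two sides glued together. A triangulation exists
\cite[Section 4.1, Lemma 2]{Al05}, and by Euler's formula it has $2n-4$
triangles.

Two points are joined by only finitely many geodesics of bounded length.
Indeed, such a geodesic crosses a bounded number of edges of a fixed
triangulation, because each passage near a vertex subtends an angle less than
$\pi$. It is recovered by unfolding the triangles it passes through.
Consequently, only finitely many triangulations have all edges shorter than a
given bound. Also, all but countably many geodesics through a point of
$M \setminus \Sigma$ extend indefinitely in both directions.

\subsection{$Q$-concave functions}
\begin{dfn}
A $Q$-function on a plane domain is a function $|x-b|^2 + \mathrm{const}$ with
$b \in \R^2$. A continuous function $u$ on $M$ is a $PQ$-function if it is a
$Q$-function on each triangle of some triangulation. A continuous function $u$
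is $Q$-concave if $u(x(t)) - t^2$ is concave for every geodesic $x(t)$.
\end{dfn}

In polar coordinates $(t,\phi)$ at a vertex $i$, a $PQ$-function has the form
\begin{equation} \label{eqn:Polar}
u = u(i) + t\, g(\phi) + t^2.
\end{equation}
We regard $g$ as a $\theta_i$-periodic function on $\R$. Between the directions
of the edges it is a sinusoid, that is, $g''+g=0$. The jump of $g'$ at an edge
is the jump of the normal derivative of $u$, which is constant along the edge.
Call the edge a \emph{ridge} if the jump is negative and a \emph{valley} if it
is positive. A $PQ$-function is $Q$-concave exactly when it has no valleys.

\begin{lem} \label{lem:Grad}
Let $u$ be $Q$-concave with minimum $m$. Then $u \le m + D^2$, and $u$ is
$2D$-Lipschitz. If $u = |x-b|^2 + C$ on an open set, then $C \ge m$.
\end{lem}
\begin{proof}
Let $w(t)$ be the restriction of $u-m$ to a geodesic defined on all of $\R$.
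Wherever $w'(t)$ exists, we have
$0 \le w(t+\tau) \le w(t) + w'(t)\tau + \tau^2$ for all $\tau$. Hence
$w'^2 \le 4w$. Such geodesics are dense, so $\sqrt{u-m}$ is $1$-Lipschitz on
$M$. This gives the first two claims. The third is the inequality
$|\nabla u|^2 \le 4(u-m)$.
\end{proof}

\begin{dfn}
The envelope $U_y$ of $y \in \R^\Sigma$ is the pointwise infimum of all
$Q$-concave functions $u$ with $u(i) \ge y_i$ for every $i$.
\end{dfn}

By Lemma \ref{lem:Grad}, $U_y$ is finite and continuous. Thus it is the least
function in this family. Constants are $Q$-concave, and adding a constant
preserves $Q$-concavity. Therefore
\begin{equation} \label{eqn:Env}
\max U_y = \max_i y_i, \qquad |U_y - U_{y'}| \le \max_i |y_i - y'_i|.
\end{equation}

\begin{lem} \label{lem:Triang}
Every $U_y$ is a $PQ$-function. Its triangulation belongs to a finite list that
depends only on $M$.
\end{lem}
\begin{proof}
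Put $u = U_y$. For a triangulation $T$, let $u_T$ be the $PQ$-function on $T$
that agrees with $u$ on $\Sigma$. On each triangle $u-u_T$ is concave and
vanishes at the corners, so $u_T \le u$. At the midpoint of an edge of length
$\ell$ we have
\begin{equation} \label{eqn:Mid}
u_T \le \max u - \ell^2/4.
\end{equation}
Hence, for a fixed $T_0$, only finitely many $T$ satisfy $u_T \ge u_{T_0}$.
Among them choose one that maximizes $\int_M u_T$.

Suppose $u_T$ has a valley $e$. If $e$ is a diagonal of a strictly convex
quadrilateral formed by two triangles, then passing to the other diagonal
increases $u_T$, which is impossible. So $e$ has an end $j$ where either the
two adjacent angles add up to at least $\pi$, or $e$ is the only edge. Write
$u_T$ near $j$ as in (\ref{eqn:Polar}). In both cases some interval
$(\phi_0, \phi_0+\pi)$ contains a direction of $e$ and no direction of another
edge. Integrating $(g''+g)\sin(\phi-\phi_0)$ over it gives
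$g(\phi_0) + g(\phi_0+\pi) > 0$. Since $u \ge u_T$, for small $t>0$ we get
$$
u(t,\phi_0) + u(t,\phi_0+\pi) > 2u(j) + 2t^2.
$$
But these two rays together form a limit of geodesics that miss $j$, so this
contradicts the $Q$-concavity of $u$.

Thus $u_T$ is $Q$-concave, and $u = u_T$ by minimality. By (\ref{eqn:Mid}) and
Lemma \ref{lem:Grad}, no edge of $T$ is longer than $2D$.
\end{proof}

\subsection{Pyramids and links} \label{subsec:Link}
For $y \in \R^\Sigma$ and $h>0$ put
$$
u = U_y - \min U_y + h^2, \qquad r = \sqrt u, \qquad r_i = r(i).
$$
By Lemmas \ref{lem:Grad} and \ref{lem:Triang}, on each triangle of a suitable
triangulation we have $u = |x-b|^2 + H^2$ with $H \ge h$. So $r$ is the distance
from the apex of a pyramid over this triangle, whose altitude has length $H$ and
foot $b$. Pyramids over adjacent triangles have matching lateral faces.

\begin{dfn}
The generalized convex polytope $P(y,h)$ is the complex glued from these
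pyramids. Its curvature at $i$ is $\kappa_i = 2\pi - \omega_i$, where $\omega_i$
is the total dihedral angle around the edge from the apex to $i$.
\end{dfn}

Lay out the pyramids at $i$ in $\R^3$, one after another around this edge,
repeating periodically. Let $N$ be the unit vector pointing from $i$ to the
apex, and let $\gamma(\phi)$ be the unit vector along the ray $\phi$ of $M$. We
call $\gamma \colon \R \to \Sph^2$ the \emph{link} of $i$. It is a polygonal
curve of unit speed, and its longitude about the pole $N$ is strictly
increasing. The rotation about $N$ by $\omega_i$ takes $\gamma(\phi)$ to
$\gamma(\phi+\theta_i)$. By (\ref{eqn:Polar}), the distance $\rho(\phi)$ from
$N$ to $\gamma(\phi)$ satisfies
\begin{equation} \label{eqn:Rho}
g = -2 r_i \cos\rho.
\end{equation}
In particular, $\omega_i$ depends only on $u$ and not on the triangulation.

Let $\alpha, \beta \in (0,\pi)$ be the dihedral angles of the two pyramids along
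an edge of the triangulation issuing from $i$. They are the angles that
$\gamma$ makes with the meridian towards $N$. By (\ref{eqn:Rho}), the jump of
$g'$ is $-2r_i \sin\rho\,(\cos\alpha + \cos\beta)$. So the total dihedral angle
$\alpha+\beta$ is less than $\pi$ at a ridge, and equals $\pi$ at all other
edges.

\subsection{Two sources of positive curvature}
Put $\delta = \min_i \min(\theta_i,\, 2\pi - \theta_i) > 0$.

\begin{prp} \label{prp:Pos}
The curvatures $\kappa_i(y,h)$ and the radii $r_i(y,h)$ are continuous.
Moreover:
\begin{enumerate}
\item \label{it:Tall} $\kappa_i(y,h) \to 2\pi - \theta_i$ as $h \to \infty$,
uniformly in $y$;
\item \label{it:Slack} if $U_y(i) > y_i$, then $\kappa_i(y,h) \ge \delta$ for
all $h$.
\end{enumerate}
\end{prp}
\begin{proof}
The vectors $y$ for which a given triangulation serves form a closed set. On
this set the pyramids vary continuously, by (\ref{eqn:Env}). Finitely many such
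sets cover $\R^\Sigma$, which proves continuity.

On the base of each pyramid, $|x-b|^2 = u - H^2 \le D^2$. So as $h \to \infty$
the lateral edges become perpendicular to the base, and the dihedral angles
along them tend to the angles of the base. There are finitely many possible
bases, and claim \ref{it:Tall} follows.

Now let $U_y(i) > y_i$. We first show that some open interval of length $\pi$
contains no ridge direction at $i$. Otherwise, consecutive ridge directions
differ by less than $\pi$. Let $\eta(\phi)$ equal $1$ at these directions and be
a sinusoid between consecutive ones. Then $\eta \ge 1$. On a small disk
$t < 2t_0$ about $i$, consider
$$
U_y + \epsilon\,(t\,\eta(\phi) - t_0).
$$
For small $\epsilon>0$ this function has no valleys, and its value at $i$ lies
strictly between $y_i$ and $U_y(i)$. For $t \ge t_0$ it is at least $U_y$. Its
minimum with $U_y$ therefore contradicts the minimality of $U_y$.

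So we may assume that the link is a great circle arc on $[0,\pi]$. Then
$\gamma(\pi) = -\gamma(0)$, and
$$
|\kappa_i| \ge \dist(\gamma(0), \gamma(\theta_i))
= \pi - \dist(\gamma(\pi), \gamma(\theta_i))
\ge \pi - |\pi - \theta_i| \ge \delta.
$$
This holds for all $h$. Since $\kappa_i$ is continuous in $h$ and positive for
large $h$, claim \ref{it:Slack} follows.
\end{proof}

\section{Generalized polytopes with small curvatures} \label{sec:Fixed}
The goal of this section is the following statement. Its proof uses two lemmas
on spherical metrics, which are postponed to Section \ref{sec:Lemmas}.

\begin{thm} \label{thm:Small}
There is $R>0$ such that, for every sufficiently small $s>0$, some $P(y,h)$
satisfies $\kappa_i = s\,r_i$ and $r_i \le R$ for all $i$.
\end{thm}

\subsection{The apex stays away from the boundary}
\begin{prp} \label{prp:Apex}
For every $s>0$ there is $h_0>0$ such that no $P(y,h)$ with $h \le h_0$
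satisfies
\begin{equation} \label{eqn:Obst}
\kappa_i \ge s\,r_i \ \mbox{ for all } i, \quad
\mbox{with equality unless } r_i = \max_j r_j.
\end{equation}
\end{prp}
\begin{proof}
Suppose that (\ref{eqn:Obst}) holds along a sequence with $h \to 0$. Project
each base from the apex to the unit sphere. The resulting triangles form a
sphere $S$ with a spherical metric and curvatures $\kappa_i>0$. We identify $S$
with $M$ by the projection. Let $\xi$ be a point with $r(\xi) = h$.

On the image of a base, $h/r = (h/H)\cos\psi$, where $\psi$ is the angle from
the altitude and $h/H \le 1$. Hence $\arccos(h/r)$ is $1$-Lipschitz on $S$. It
vanishes at $\xi$, so
\begin{equation} \label{eqn:Far}
\dist_S(\xi,x) \ge \arccos\frac{h}{r(x)} \quad \mbox{for all } x.
\end{equation}

Passing to a subsequence, we may assume that the triangulation is fixed, and
that $\xi$ lies in a fixed triangle $F$ and converges to $\xi_0 \in F$. Since
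$H \ge h$, the point $\xi$ is the foot of the altitude over $F$. Choose a side
$e$ of the plane triangle $F$ that does not contain $\xi_0$. Then $r$ is bounded
away from $0$ on $e$, and the length of $e$ in $S$ has a limit in $(0,\pi)$. By
(\ref{eqn:Obst}), the curvatures at the ends of $e$ exceed $4\beta$ for some
fixed $\beta>0$. Also, all ratios $\kappa_i/r_i$ are bounded, since each is
either $s$ or at most $2\pi/\max_j r_j$.

Insert along $e$ a patch with both base angles equal to $\beta$ (Definition
\ref{dfn:Patch}). In the new surface $S'$ the old vertices have curvatures
$\kappa'_i \in (0,\kappa_i]$, and there is one new cone point $c$. The triangle
of the patch converges to a non-degenerate one. So $\kappa'_c$ and the distance
from $c$ to the boundary of the patch have positive limits. Inequality
(\ref{eqn:Far}) persists in $S'$ by Lemma \ref{lem:Patch}, and on $e$ its right
hand side tends uniformly to $\pi/2$. Thus
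$\liminf \dist_{S'}(\xi,c) > \pi/2$, and
$$
\limsup \kappa'_c \cos\dist_{S'}(\xi,c) < 0.
$$
On the other hand,
$$
\sum_{i \in \Sigma} \kappa'_i \cos\dist_{S'}(\xi,i)
\le h \sum_{i \in \Sigma} \frac{\kappa_i}{r_i} \to 0.
$$
Together these contradict the balancing inequality for $S'$, Lemma
\ref{lem:Balance}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Small}}
By Proposition \ref{prp:Pos}, there is $h_1$ with
$\kappa_i(y,h_1) \ge \delta/2$ for all $y$ and $i$. Put
$R = \sqrt{h_1^2 + D^2}$, so that $r_i \le R$ whenever $h \le h_1$. Let
$0 < s < \delta/(2R)$, and take $h_0 < h_1$ as in Proposition \ref{prp:Apex}.

Put $L = D^2+1$. On the cube $[-L,0]^\Sigma$ choose a continuous function
$h(y) \in [h_0,h_1]$ such that
$$
h(y) = h_0 \ \mbox{ if } \max_j y_j = 0, \qquad
h(y) = h_1 \ \mbox{ if } \max_j y_j \le -1.
$$
Let $V_i(y)$ be the value of $\kappa_i - s\,r_i$ for $P(y,h(y))$. By Brouwer's
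theorem, the continuous self-map of the cube
$$
y_i \mapsto \max\bigl(-L,\, \min(0,\, y_i + V_i(y))\bigr)
$$
has a fixed point $y$. At this point
$$
V_i \le 0 \ \mbox{ if } y_i = -L, \qquad
V_i = 0 \ \mbox{ if } -L < y_i < 0, \qquad
V_i \ge 0 \ \mbox{ if } y_i = 0.
$$

Suppose $y_i = -L$ for some $i$. If $U_y(i) > y_i$, then $\kappa_i \ge \delta$.
If $U_y(i) = y_i$, then $\max_j y_j \le y_i + D^2 = -1$, so $h(y) = h_1$ and
$\kappa_i \ge \delta/2$. In both cases $V_i > 0$, a contradiction.

Suppose $y_i = 0$ for some $i$. Then $h(y) = h_0$, and by (\ref{eqn:Env}) every
such $i$ has maximal radius. So (\ref{eqn:Obst}) holds, contrary to Proposition
\ref{prp:Apex}.

Hence $y$ is an interior point of the cube, and all $V_i$ vanish. \qed

\section{Proof of Alexandrov's theorem} \label{sec:Proof}

\subsection{Existence} \label{subsec:Exist}
Take the generalized polytopes of Theorem \ref{thm:Small} for a sequence
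$s \to 0$. Their curvatures are positive and tend to $0$. Passing to a
subsequence, we may assume that they have a common triangulation $T$, and that
the total dihedral angle at each edge of $T$ has a limit in $[0,\pi]$.

Orient $M$, place one triangle in $\R^3$, and attach successive neighbors at
the limit angles. Before the limit, a circuit around $i$ brings a triangle back
rotated through the angle $\kappa_i$ about an axis through that vertex. In the
limit it therefore returns to its position. Such circuits generate
$\pi_1(M \setminus \Sigma)$, so we obtain a continuous map
$f \colon M \to \R^3$ that is isometric on each triangle. The links of $i$,
placed accordingly, converge to the curve $\gamma_i$ of directions of $f$ at
$i$. This is a closed spherical polygon of length $\theta_i$.

We show that $M$ is isometric to the boundary of the convex hull $P$ of $f(M)$.
Call a linear function $\lambda$ on $\R^3$ \emph{generic} if $\lambda \circ f$
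is non-constant on every edge of $T$.

\begin{lem} \label{lem:Two}
A generic $\lambda$ changes sign at most twice around $\gamma_i$.
\end{lem}
\begin{proof}
Suppose not. Passing to a subsequence and replacing $\lambda$ by $-\lambda$ if
necessary, we may assume $\lambda(N) \ge 0$ for the poles $N$ of the
approximating links $\gamma$. There are
$\phi_1 < \dots < \phi_5 = \phi_1 + \theta_i$ at which $\lambda \circ \gamma_i$
has the signs $-,+,-,+,-$. For small $s$, so does $\lambda \circ \gamma$. In
terms of the longitude $\tau$ along $\gamma$,
$$
w(\tau) := \frac{\lambda(\gamma)}{\sin\rho}
= A\cos\tau + B\sin\tau + \lambda(N)\cot\rho
$$
with constants $A$ and $B$. Along a great circle $\cot\rho$ is a sinusoid in
$\tau$. At a ridge its derivative jumps by
$(\cot\alpha + \cot\beta)/\sin\rho > 0$. Thus $w''+w \ge 0$ as a measure. If
such a function is negative at two points less than $\pi$ apart, it is negative
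between them. So the longitude grows by at least $\pi$ on each of
$[\phi_1,\phi_3]$ and $[\phi_3,\phi_5]$. This contradicts $\omega_i < 2\pi$.
\end{proof}

A sign change corresponds to a corner of a triangle at which $\lambda \circ f$
takes the middle one of its three corner values. So there are $2n-4$ sign
changes in total. By Lemma \ref{lem:Two}, exactly two vertices have none. These
must be the points of global maximum and minimum of $\lambda \circ f$. Hence a
generic $\lambda$ that is negative on $\gamma_i$ attains its maximum over $P$ at
$f(i)$.

The curve $\gamma_i$ is shorter than $2\pi$, so it lies in an open hemisphere
and spans a pointed convex cone $C_i$. By the previous paragraph,
$P \subset f(i) + C_i$. Thus $P$ coincides with $f(i) + C_i$ near $f(i)$. A
closed plane polygon that crosses generic lines at most twice runs once around
its convex hull, or there and back if the hull is a segment. By Lemma
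\ref{lem:Two} and central projection, this applies to $\gamma_i$.

Let $\dim P = 3$. We have shown that $f$ maps a neighborhood of each vertex
isometrically onto an open subset of $\partial P$. Looking near a corner, we see
that each triangle is mapped into a face of $P$. Looking near an end of an edge,
we see that the two adjacent triangles lie on different sides of it in
$\partial P$. So $f \colon M \to \partial P$ is a local isometry. It is then a
covering of a sphere, and hence an isometry.

Let $\dim P = 2$. Send each triangle to the upper or the lower copy of $P$,
according as $f$ preserves or reverses its orientation. The copy changes exactly
at the edges where a link turns back, and these edges go to the sides of $P$. We
again get a local isometry, and hence an isometry. \qed

\subsection{Uniqueness}
Let $f \colon M \to \partial P$ and $\tilde f \colon M \to \partial \tilde P$ be
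isometries. They map $\Sigma$ onto the vertex sets, so it suffices to prove
\begin{equation} \label{eqn:Dist}
|f(i) - f(j)| = |\tilde f(i) - \tilde f(j)| \quad
\mbox{for all } i,j \in \Sigma.
\end{equation}
If both polytopes are polygons, then both sides equal $\dist_M(i,j)$. A doubled
polygon has an orientation reversing isometry that fixes all vertices. The
boundary of a $3$-dimensional polytope has none: such a map would fix every
edge, an edge being the unique shortest path between its ends. So we may assume
$\dim P = \dim \tilde P = 3$.

For $a \in \R^3$ and an interior point $\tilde a$ of $\tilde P$, put
$u = |f-a|^2$ and $\tilde u = |\tilde f - \tilde a|^2$. Call $x \in M$
\emph{hidden} if the segment from $a$ to $f(x)$ meets the interior of $P$. In
this case $a$ lies strictly on the inner side of all faces through $f(x)$, so
$u$ is $Q$-concave near $x$.

\begin{lem} \label{lem:Max}
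Suppose $u \ge \tilde u$, and the set $Z = \{u = \tilde u\}$ is non-empty and
consists of hidden points. Then $\Sigma \subset Z$.
\end{lem}
\begin{proof}
On an open face or an open edge of $\tilde P$, the non-negative function
$u - \tilde u$ is concave near each of its zeros, and so vanishes near it. Hence
if $Z$ meets an open face or edge of $\tilde P$, it contains its closure. In
particular $Z$ contains a vertex. The graph of $\tilde P$ is connected, so it
remains to show that $Z$ contains an initial segment of each edge of $\tilde P$
at any vertex $i \in Z$.

The edges of $P$ and $\tilde P$ divide a neighborhood of $i$ into sectors. For
$\sigma \in [0,1]$, the function $(1-\sigma)u + \sigma \tilde u$ is $Q$-concave
there. On each sector it has the form $|x-b|^2 + H^2$ with $H>0$, because $u$
and $\tilde u$ do. So it has a link and a total angle $\omega(\sigma)$ as in
Subsection \ref{subsec:Link}, and $\omega(0) = \omega(1) = 2\pi$.

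Each sector gives a spherical triangle with vertex $N$ and a base of fixed
length. Let $\chi$ be its angle at $N$, let $\rho_1, \rho_2$ be its legs, and
let $\alpha_1, \alpha_2$ be the adjacent base angles. The first variation of the
length of the base is
$$
0 = \cos\alpha_1\, d\rho_1 + \cos\alpha_2\, d\rho_2
+ \sin\rho_1 \sin\alpha_1\, d\chi,
$$
and $\sin\rho_1 \sin\alpha_1 = \sin\rho_2 \sin\alpha_2$. Summing over the
sectors, we get
$$
\frac{d\omega}{d\sigma} = -\sum_e
\frac{\cot\alpha_e + \cot\beta_e}{\sin\rho_e}\, \frac{d\rho_e}{d\sigma},
$$
where $e$ runs over the edges at $i$. Here $\alpha_e + \beta_e \le \pi$, and
$d\rho_e/d\sigma \le 0$ by (\ref{eqn:Rho}) and $u \ge \tilde u$. So all terms of
$d\omega/d\sigma$ are non-negative, and hence all vanish. An edge $e$ of
$\tilde P$ is a ridge for $\sigma>0$, so $\alpha_e + \beta_e < \pi$ and $\rho_e$
is constant. This means that $u = \tilde u$ on $e$ near $i$.
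\end{proof}

Suppose that (\ref{eqn:Dist}) fails, say
$|f(i) - f(j)| < |\tilde f(i) - \tilde f(j)|$. Put $a = f(i) + z\nu$, where
$\nu$ is the outer unit normal of a plane supporting $P$ at $f(i)$. Choose
$z_0>0$ small, and then $\tilde a$ close to $\tilde f(i)$, so that
$u(j) < \tilde u(j)$ for $z = z_0$, and
\begin{equation} \label{eqn:Near}
\tilde u(x) < \dist_M(i,x)^2 + z_0^2 \quad \mbox{for all } x \in M.
\end{equation}
Now increase $z$ until $\min(u - \tilde u) = 0$.

Let $x$ be a point that is not hidden. The nearest point projection $\Pi$ onto
$P$ takes the segment from $a$ to $f(x)$ to a path in $\partial P$ from $f(i)$
to $f(x)$. The map $\mathrm{id} - \Pi$ takes it to a path from $z\nu$ to $0$.
Convexity of $P$ gives
$$
|\Pi p - \Pi q|^2 + |(p - \Pi p) - (q - \Pi q)|^2 \le |p-q|^2.
$$
Summing along the segment with the triangle inequality in $\R^2$, we obtain
$u(x) \ge \dist_M(i,x)^2 + z^2$. By (\ref{eqn:Near}), $x \notin Z$.

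So Lemma \ref{lem:Max} applies and gives $i \in Z$. But
$u(i) = z^2 > \tilde u(i)$. This contradiction proves (\ref{eqn:Dist}). \qed

\section{Lemmas on spherical cone metrics} \label{sec:Lemmas}
In this section $S$ is a sphere with a metric that is locally isometric to
$\Sph^2$, except at finitely many cone points $v$ with angles $2\pi - \kappa_v$,
$\kappa_v > 0$. Shortest paths do not pass through cone points. The surface $S$
has curvature at least $1$ in the sense of Alexandrov, and Toponogov's theorem
gives the following, see \cite[Chapter 10]{BBI}.
\begin{enumerate}
\item[(T1)] The three distances between any three points add up to at most
$2\pi$. In particular, no distance exceeds $\pi$.
\item[(T2)] If two shortest paths leave a point at an angle at most
$\phi \le \pi$, then their ends are no farther apart than the ends of two arcs
of the same lengths that leave a point of $\Sph^2$ at the angle $\phi$.
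\end{enumerate}

\begin{dfn} \label{dfn:Patch}
Let $e \subset S$ be a simple geodesic arc or loop of length $d<\pi$, with no
cone points in its interior. For $\alpha, \beta \in (0,\pi)$, let $\Delta = vwc$
be the spherical triangle with base $vw$ of length $d$ and base angles
$\alpha, \beta$. The patch consists of two copies of $\Delta$ glued along $vc$
and $wc$. To insert it, cut $S$ along $e$ and attach the two bases to the two
sides of the cut.
\end{dfn}

The result is a sphere $S'$. The curvatures at the ends $v, w$ of $e$ drop by
$2\alpha$ and $2\beta$, or by $2\alpha+2\beta$ if the ends coincide. The
curvature at $c$ is twice the exterior angle of $\Delta$ at $c$. We regard
points of $S$ as points of $S'$, choosing either copy for a point of $e$.

\begin{lem} \label{lem:Patch}
Inserting a patch does not decrease distances between points of $S$. If $e$ is
a shortest path in $S$, then $cv$ and $cw$ are shortest paths in $S'$.
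\end{lem}
\begin{proof}
Send a point $x$ to the point of the base at distance $\min(\dist(v,x), d)$ from
$v$. Applied in both copies of $\Delta$, this rule gives a $1$-Lipschitz map
$S' \to S$. If $e$ is a shortest path, apply the rule in $S$ instead, and
identify the two copies of $\Delta$. This gives a $1$-Lipschitz map
$S' \to \Delta$.
\end{proof}

\begin{lem}[Balancing inequality] \label{lem:Balance}
For every $\xi \in S$,
$$
B(S) := \sum_v \kappa_v \cos\dist(\xi,v) \ge 0.
$$
\end{lem}
\begin{proof}
We use induction on the number of cone points. Suppose that two of them, $v$ and
$w$, are at distance less than $\pi$. Along a shortest path between them insert
the patch with $\alpha = \kappa_v/2$ and $\beta = \kappa_w/2$. Then $v$ and $w$
become regular, so $S'$ has one cone point fewer. It suffices to show that
$B(S) \ge B(S')$.

A shortest path in $S'$ from $c$ to $\xi$ runs in one copy of $\Delta$ until it
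reaches the base. Place this copy on $\Sph^2 \subset \R^3$, and continue the
path along a great circle to its full length, which is at most $\pi$. Its end
$\hat\xi$ lies in the triangle $\Delta'$ with vertices $v, w, -c$. We have
$\cos\dist_{S'}(\xi,c) = \langle \hat\xi, c \rangle$. By Lemma \ref{lem:Patch}
and (T2),
$$
\cos\dist_S(\xi,v) \ge \langle \hat\xi, v \rangle, \qquad
\cos\dist_S(\xi,w) \ge \langle \hat\xi, w \rangle.
$$
The terms of the other cone points do not increase in passing to $S'$. Thus
\begin{equation} \label{eqn:Diff}
B(S) - B(S') \ge
\langle \hat\xi,\, \kappa_v v + \kappa_w w - \kappa_c c \rangle.
\end{equation}
The exterior angles of $\Delta'$ are $\kappa_v/2$, $\kappa_w/2$, $\kappa_c/2$.
They are the side lengths of the polar triangle
$$
\Delta^* = \{x \in \Sph^2 : \langle x, p \rangle \ge 0
\mbox{ for all } p \in \Delta'\},
$$
whose sides have inner normals $v, w, -c$. The divergence theorem for constant
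fields on the solid sector of the unit ball over $\Delta^*$ gives
$$
\kappa_v v + \kappa_w w - \kappa_c c = 4 \int_{\Delta^*} x \, dA.
$$
Since $\hat\xi \in \Delta'$, the right hand side of (\ref{eqn:Diff}) is
non-negative.

It remains to consider the case where any two cone points are at distance
$\pi$. By (T1) there are at most two. If there are none, then $B(S) = 0$. There
cannot be exactly one, since its complement would be simply connected, whereas
the holonomy around it is a non-trivial rotation. Let there be two, $v$ and $w$.
A loop surrounding a shortest path $vw$ bounds a disk without cone points, so
its holonomy is trivial. This holonomy is the product of rotations by $\kappa_v$
and $\kappa_w$ about antipodal points, so $\kappa_v = \kappa_w$. Finally,
$\dist(\xi,v) + \dist(\xi,w) \le \pi$ by (T1), and hence $B(S) \ge 0$.
\end{proof}

\end{document}
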